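\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}

\title{Nodal set, asymptotics and uniqueness of radial sign-changing solutions of the fractional Brezis--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix $s\in(0,1)$ and an integer $N>2s$, and let $B$ be the unit ball of $\R^N$. This paper concerns radial solutions of
\begin{equation}\label{BN}
\begin{cases}
(-\Delta)^s u=\lambda u+|u|^{2^*_s-2}u&\text{in }B,\\
u=0&\text{in }\R^N\setminus B,
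\end{cases}
\end{equation}
where $2^*_s=\frac{2N}{N-2s}$ and $(-\Delta)^s$ has Fourier symbol $|\xi|^{2s}$. A ball of radius $R$ is reduced to $B$ by replacing $\lambda$ with $\lambda R^{2s}$. By a solution we mean a critical point of
\[
I(u)=\tfrac12\big(\|u\|_s^2-\lambda|u|_2^2\big)-\tfrac1{2^*_s}|u|_{2^*_s}^{2^*_s},\qquad \|u\|_s=|(-\Delta)^{s/2}u|_2,
\]
on $X_0^s(B)=\{u\in H^s(\R^N): u=0\text{ outside }B\}$. A \emph{least energy radial sign-changing solution} is a solution that minimizes $I$ among the radial functions with $u^\pm\not\equiv0$ and $I'(u)[u^\pm]=0$.

For $s=1$ the problem goes back to Brezis and Nirenberg \cite{BN}. Radial nodal solutions exist for all small $\lambda>0$ if $N\ge7$ \cite{CSS}, and for no small $\lambda$ if $N=4,5,6$ \cite{ABP}. Those of least energy behave like two superposed bubbles \cite{Iac}, and towers of bubbles in more general domains were built in \cite{IV,Pre}. For $s<1$, positive solutions were found by Servadei and Valdinoci \cite{SV}. Least energy radial sign-changing solutions exist when $N>6s$ and $0<\lambda<\lambda_{1,s}$, the first Dirichlet eigenvalue \cite[Theorem 3.7]{CI1}.

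Much less is known about their shape, because the radial equation is no longer an ODE. Chapter 2 of Cora's thesis \cite{Cora}, which is based on joint work with Iacopetti \cite{CI1}, raises three questions. We state them in the radial setting.

\medskip
\noindent\textbf{Problem a):} Can a nontrivial radial solution of \eqref{BN} vanish at the origin?

\smallskip
\noindent\textbf{Problem b):} How many times does a least energy radial sign-changing solution change sign when $\lambda$ is small?

\smallskip
\noindent\textbf{Problem c):} What is its profile as $\lambda\to0^+$?
\medskip

The answers in \cite[Theorems 2.1.1--2.1.4]{Cora} concern least energy solutions with $\lambda$ small. Such solutions do not vanish at the origin if $s>\frac12$. They change sign at most twice, and exactly once if $N\ge7$ and $s$ is close to $1$, depending on $\lambda$. If $s>\frac12$ and there is a single node, the inner part converges to a bubble after rescaling.

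In \cite{CI2}, Cora and Iacopetti extended the statements on the origin and on the inner part to all $s$. They treat the slightly subcritical problem and note that their proofs adapt to \eqref{BN}. For general $s$ they obtain a single node only by assuming that the minimizers form a continuous family in $s$. The concentration point of the outer part is left open for $s\le\frac12$, and no profile is given for that part. Fall and Weth \cite{FW} proved that second radial eigenfunctions of $(-\Delta)^s+V$ in $B$ have one node when $V$ is nondecreasing, but the potential $-\lambda-|u|^{2^*_s-2}$ of a nodal solution is not monotone. To our knowledge, these are the best results available.

We answer the three questions for every $s\in(0,1)$, and we also prove uniqueness. The first theorem needs no assumption on $\lambda$ or on the energy.

\begin{teo}\label{T1}
Let $N>2s$, let $f:\R\to\R$ be locally Lipschitz and let $F(t)=\int_0^tf$. If $u\in X_0^s(B)\setminus\{0\}$ is a bounded radial weak solution of $(-\Delta)^su=f(u)$ in $B$, then $F(u(0))>0$. In particular, for every $\lambda\in\R$, no nontrivial radial solution of \eqref{BN} vanishes at the origin.
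\end{teo}

To state the other results, set $\nu=\frac{N-2s}{2}$, $p=2^*_s-1$ and
\[
U_\delta(x)=b\Big(\frac{\delta}{\delta^2+|x|^2}\Big)^{\nu},\qquad
b^{p-1}=4^s\frac{\Gamma(\frac N2+s)}{\Gamma(\nu)},\qquad
\vartheta(x)=\frac{\Gamma(\frac N2)}{\Gamma(\nu)\Gamma(s)}\int_{|x|^2}^1y^{\nu-1}(1-y)^{s-1}\de y .
\]
Thus $(-\Delta)^sU_\delta=U_\delta^p$ in $\R^N$, $\vartheta(0)=1$, and $\vartheta(x)$ is comparable to $(1-|x|)^s$ in $B$. For $N>6s$ define $d_j=d_j(\lambda)>0$ by
\begin{equation}\label{dj}
d_1^{\,N-4s}=\frac{A\,\Gamma(\nu)}{\Gamma(\frac N2)}\,\lambda,\qquad
d_{j+1}^{\,\nu-2s}=\frac{A}{\nu\,\Gamma(s)}\,\lambda\,d_j^{\,\nu},\qquad
A=\frac{s\,\Gamma(\nu)\Gamma(\nu-s)}{4^s\,\Gamma(2\nu)} .
\end{equation}
In particular, $d_1$ is of order $\lambda^{\frac1{N-4s}}$ and $d_2$ is of order $\lambda^{\frac{3N-10s}{(N-4s)(N-6s)}}$. We call a solution \emph{radially nondegenerate} if the linearized equation has no nontrivial radial solution in $X_0^s(B)$.

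\begin{teo}\label{T2}
Let $s\in(0,1)$ and $N>6s$. For all small $\lambda>0$, Problem \eqref{BN} has exactly one least energy radial sign-changing solution $u_\lambda$ with $u_\lambda(0)>0$. It is radially nondegenerate, and there is $r_\lambda\in(0,1)$ such that $u_\lambda>0$ for $|x|<r_\lambda$ and $u_\lambda<0$ for $r_\lambda<|x|<1$. As $\lambda\to0^+$:
\begin{enumerate}[i)]
\item $u_\lambda=\vartheta\,\big[(1+o(1))U_{d_2}-(1+o(1))U_{d_1}\big]$, uniformly in $B$;
\item $r_\lambda\sim\sqrt{d_1d_2}$, $\ |u_\lambda^+|_\infty\sim b\,d_2^{-\nu}$ and $|u_\lambda^-|_\infty\sim b\,d_1^{-\nu}$;
\item every minimum point of $u_\lambda$ has modulus $o(d_1)$.
\end{enumerate}
\end{teo}

This follows from a classification of radial towers with any number $m\ge1$ of bubbles. Let $\T_m(\eta)$ be the set of radial $u\in X_0^s(B)$ such that
\[
\Big|u-\sum_{j=1}^m\eps_jU_{\delta_j}\Big|_{2^*_s}<\eta
\quad\text{for some }\eps_j\in\{\pm1\},\quad 0<\delta_1<\eta,\quad 0<\delta_{j+1}<\eta\,\delta_j .
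\]

\begin{teo}\label{T3}
Let $N>6s$ and $m\ge1$. There is $\eta>0$ such that, for all small $\lambda>0$, Problem \eqref{BN} has exactly two solutions $\pm u_{m,\lambda}$ in $\T_m(\eta)$, where $u_{m,\lambda}(0)>0$. They are radially nondegenerate. As functions of $|x|\in[0,1)$ they have exactly $m-1$ zeros $r_1>\dots>r_{m-1}$, all simple. As $\lambda\to0^+$ we have $r_j\sim\sqrt{d_jd_{j+1}}$ and
\[
u_{m,\lambda}=\vartheta\sum_{j=1}^m(-1)^{m-j}(1+o(1))\,U_{d_j}\qquad\text{uniformly in }B .
\]
\end{teo}

The condition $N>6s$ is sharp. Below, $S_s$ is the best Sobolev constant.

\begin{teo}\label{T4}
Let $2s<N\le6s$ and $m\ge2$. There is $\eta>0$ such that, for $0<\lambda<\eta$, Problem \eqref{BN} has no solution in $\T_m(\eta)$ and no radial sign-changing solution with $I(u)\le(2+\eta)\frac sNS_s^{N/2s}$.
\end{teo}

We do not decide whether least energy solutions have a single node for every $\lambda<\lambda_{1,s}$. Nor does Theorem \ref{T4} exclude all radial nodal solutions, as \cite{ABP} does for $s=1$.

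Our proofs do not use the extension to the half-space. In the variable $t=-\log|x|$, the radial Green operator of the ball factors as $KK^*$, where $K$ is a one-sided convolution with an explicit kernel. This is the Wiener--Hopf factorization of the radial stable process, see \cite{CPP}. It yields an estimate that loses nothing in the decay rate of a bubble (Lemma \ref{basic}), and an exact identity on every half-line (Lemma \ref{poho}). The estimate determines the sign of a tower away from the necks between its bubbles. The identity determines the concentration speeds. Theorem \ref{T1} comes from writing $F(u(0))$ as a positive definite quadratic form. It is the counterpart in the ball of what the monotonicity formulas of \cite{CaS,FLS} give in $\R^N$.

Several general ideas are borrowed. Treating towers as multi-bump solutions in the variable $t$ is due to del Pino, Dolbeault and Musso \cite{DDM}. Local Pohozaev identities were used for uniqueness in \cite{DLY}, and to solve reduced problems in \cite{PWY}. Fractional towers for other equations are constructed in \cite{CWWY,ADQ}, and uniqueness of positive solutions of slightly subcritical fractional problems is proved in \cite{DIS}.

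Section \ref{S2} sets up the problem on the half-line. Section \ref{S3} contains the asymptotic analysis of towers, and Section \ref{S4} their uniqueness and existence. The theorems are proved in Sections \ref{S5}--\ref{S7}. The Appendix contains an estimate for the Gamma function.

\medskip
\noindent\textbf{Notation.} We write $|\cdot|_q$ for the $L^q$ norm and $C$ for positive constants that may change from line to line. The symbol $X\sim Y$ means $X/Y\to1$, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$. For $N=1$, radial means even. Note that $(p-1)\nu=2s$ and $(p+1)\nu=N$.

\section{Preliminary results}\label{S2}

\subsection{Known facts}

\begin{enumerate}[(K1)]
\item If $u\in X_0^s(B)$ solves $(-\Delta)^su=f(x,u)$ in $B$, where $f$ is a Carath\'eodory function with $|f(x,u)|\le C(1+|u|^p)$, then $u$ is bounded \cite[Theorem 3.2]{IMS}.
\item If $u\in X^s_0(B)$ is a bounded solution of that equation and $f$ is Lipschitz on bounded sets, then $u\in C^s(\R^N)\cap C^1(B)$ and $|\nabla u|\le C(1-|x|)^{s-1}$ \cite[Theorem 1.4]{RS2}. If the equation holds in an open set $\Omega$ and $\Omega'\Subset\Omega$, then a $C^{1,\alpha}(\Omega')$ norm of $u$ is bounded in terms of $\sup_\Omega|u|$, $\int|u|(1+|x|)^{-N-2s}$ and the local Lipschitz norm of $f$. This follows by iterating \cite[Corollaries 2.4, 2.5]{RS1}.
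\item The bounded radial solutions of finite energy of $(-\Delta)^sz=pU_1^{p-1}z$ in $\R^N$ are the multiples of $\partial_\delta U_\delta|_{\delta=1}$ \cite{DPS,CFW}.
\item We have $\|U_\delta\|_s^2=|U_\delta|_{2^*_s}^{2^*_s}=S_s^{N/2s}$. If $v_n\ge0$ and both $\|v_n\|_s^2$ and $|v_n|^{2^*_s}_{2^*_s}$ tend to this value, then $\|v_n-U_{\delta_n}(\cdot-x_n)\|_s\to0$ for suitable $\delta_n$ and $x_n$ \cite{CFW}.
\item Let $u$ be radial and $\vp(t)=e^{-\nu t}u(e^{-t})$. Then, with $\mathcal F$ the unitary Fourier transform,
\[
\|u\|_s^2=|\mathbb S^{N-1}|\int_\R4^s\,\frac{|\Gamma(\frac{\nu+i\tau}2+s)|^2}{|\Gamma(\frac{\nu+i\tau}2)|^2}\,|\mathcal F\vp(\tau)|^2\de\tau ;
\]
see \cite{Yaf}.
\end{enumerate}

\subsection{The problem on the half-line}

From now on $\vp$ and $u$ are related as in (K5). The ball corresponds to $t>0$. The bubble $U_\delta$ corresponds to $Q(\cdot-\xi)$, where
\[
Q(t)=b\,(2\cosh t)^{-\nu},\qquad \xi=-\log\delta .
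\]
Set $\kappa=2^{1-s}/\Gamma(s)$ and
\[
k(t)=\kappa\,e^{-\nu t}(1-e^{-2t})^{s-1}\quad(t>0),\qquad
\hat k(\zeta)=\int_0^\infty e^{-\zeta t}k(t)\de t=2^{-s}\frac{\Gamma(\frac{\nu+\zeta}2)}{\Gamma(\frac{\nu+\zeta}2+s)},
\]
and $k=0$ on $(-\infty,0)$. On $(0,\infty)$ the function $k$ is positive, decreasing and convex. The multiplier in (K5) equals $|\hat k(i\tau)|^{-2}$. For functions on $(0,\infty)$ define
\[
Kv(t)=\int_0^tk(t-\tau)v(\tau)\de\tau,\qquad K^*w(\tau)=\int_\tau^\infty k(t-\tau)w(t)\de t,\qquad G=KK^* .
\]
The kernel of $G$ is
\[
g(t,t')=\int_0^{\min\{t,t'\}}k(\sigma)k(\sigma+|t-t'|)\de\sigma\ \le\ \gamma(t-t'),\qquad
\gamma(t):=\int_0^\infty k(\sigma)k(\sigma+|t|)\de\sigma .
\]
The Fourier multiplier of $\gamma\,*$ is $|\hat k(i\tau)|^2$, so $Q=\gamma*Q^p$. Since $k\in L^1$, the operator $G$ maps bounded subsets of $L^\infty$ to bounded, uniformly equicontinuous sets.

\begin{lemma}\label{green}
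Let $h\in L^\infty(B)$ be radial and $w(t)=e^{-p\nu t}h(e^{-t})$. The solution $u\in X_0^s(B)$ of $(-\Delta)^su=h$ in $B$ corresponds to $\vp=Gw$.
\end{lemma}

\begin{proof}
By (K5), radial elements of $X_0^s(B)$ correspond to functions $\vp\in H^s(\R)$ vanishing on $(-\infty,0)$. Every such $\vp$ equals $Kv$ for some $v\in L^2(0,\infty)$. Indeed, $1/\hat k$ is holomorphic and $O((1+|\zeta|)^s)$ in $\operatorname{Re}\zeta\ge0$. Hence the Laplace transform of $\vp$, divided by $(1+\eps\zeta)\hat k(\zeta)$, belongs to the Hardy space $H^2$. Its boundary values converge in $L^2$ as $\eps\to0^+$, and the Paley--Wiener theorem gives $v$.

Moreover $\|u\|_s^2=|\mathbb S^{N-1}|\,|v|_2^2$. The solution $u$ is radial by uniqueness, and testing the equation with radial functions gives $\int v\tilde v=\int w\,K\tilde v$ for all $\tilde v\in L^2(0,\infty)$. Thus $v=K^*w$.
\end{proof}

By (K1) and Lemma \ref{green}, radial solutions of \eqref{BN} correspond exactly to the solutions of
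\begin{equation}\label{eq}
\vp=Gw,\qquad w=\partial_\vp F_\lambda(t,\vp),\qquad F_\lambda(t,\vp):=\frac{|\vp|^{p+1}}{p+1}+\frac\lambda2e^{-2st}\vp^2,
\end{equation}
such that $e^{\nu t}\vp$ is bounded. By (K2), these satisfy $\vp,w\in W^{1,1}(T,\infty)$ for every $T>0$. Put
\[
\Theta(t)=\vartheta(e^{-t})=\frac1{\hat k(\nu)}\int_0^te^{-\nu\sigma}k(\sigma)\de\sigma\asymp\min\{t,1\}^s,\qquad
\gamma_\infty=\kappa\,\hat k(\nu),\qquad \mu=\frac b{\gamma_\infty}.
\]

\begin{lemma}\label{kernel}
Write $d=|t-t'|$.
\begin{enumerate}[i)]
\item $g(t,t')\le C\,\Theta(t)(1+d^{s-1})e^{-\nu d}$ and $\gamma(d)\le C\min\{(1+d^{s-1})e^{-\nu d},\ d^{\frac{2s}N-1}\}$.
\item For $t>t'$ we have $|\partial_tg(t,t')|\le C(1+d^{s-2})e^{-\nu d}$. Moreover $e^{\nu d}\partial_tg(t,t')\to-\nu\gamma_\infty$ as $t',d\to\infty$.
\item $\int_\R e^{\pm\nu t}Q^p\de t=\mu$. The function $P_\xi=G\big(Q^p(\cdot-\xi)\big)$ satisfies $0\le P_\xi\le Q(\cdot-\xi)$ and
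\[
P_\xi=(1+o(1))\,\Theta\,Q(\cdot-\xi)\quad\text{uniformly on }(0,\infty),\text{ as }\xi\to\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k$ decreases, $g(t,t')\le k(d)\int_0^tk$ and $\gamma(d)\le|k|_1k(d)$. This proves i), except for the last bound when $N=1$. In that case $s<\frac12$, and $k(\sigma)\le C\sigma^{s-1}$ gives $\gamma(d)\le Cd^{2s-1}$.

For $t>t'$ we have $\partial_tg=\int_0^{t'}k(\sigma)k'(\sigma+d)\de\sigma$, so $|\partial_tg|\le|k|_1|k'(d)|$ by convexity. The limit in ii) follows from $e^{\nu d}k'(d)\to-\nu\kappa$ and dominated convergence.

For iii), let $v(t)=\int_t^\infty k(t'-t)Q^p(t')\de t'$ and $\mu'=\int e^{-\nu t}Q^p$. Then $e^{-\nu t}v(t)$ is bounded and tends to $\kappa\mu'$ as $t\to-\infty$. From $Q=k*v$ and $e^{-\nu t}Q\to b$ we get $b=\kappa\mu'\hat k(\nu)$, that is, $\mu'=\mu$. Now
\[
P_\xi(t)=\int_0^tk(\sigma)\,v(t-\xi-\sigma)\de\sigma .
\]
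For $t\le\xi/2$ this equals $(1+o(1))\,b\,e^{\nu(t-\xi)}\Theta(t)$, as required. For all $t>0$,
\[
0\le Q(t-\xi)-P_\xi(t)=\int_t^\infty k(\sigma)v(t-\xi-\sigma)\de\sigma\le Ce^{-\nu(t+\xi)} .
\]
For $t\ge\xi/2$ the right-hand side is $o(Q(t-\xi))$, and $\Theta(t)=1+o(1)$.
\end{proof}

\subsection{A Pohozaev identity on half-lines}

For $T>0$ and $w,\tilde w\in L^\infty(0,\infty)$ define
\[
\B_T(w,\tilde w)=\frac12\int_T^\infty kw\de t\int_T^\infty k\tilde w\de t+\int_T^\infty\!\!\int_0^T\partial_tg(t,t')\,w(t)\tilde w(t')\de t'\de t .
\]
By Lemma \ref{kernel} ii), this is a bounded bilinear form on $L^\infty$.

\begin{lemma}\label{poho}
If $w\in L^\infty(0,\infty)\cap W^{1,1}(T,\infty)$ and $\vp=Gw$, then $\int_T^\infty w\vp'\de t=\B_T(w,w)$. In particular, solutions of \eqref{eq} satisfy
\begin{equation}\label{P}
s\lambda\int_T^\infty e^{-2st}\vp^2\de t-F_\lambda(T,\vp(T))=\B_T(w,w).
\end{equation}
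\end{lemma}

\begin{proof}
Let $w_+=w\mathbf 1_{(T,\infty)}$ and $v=K^*w_+$. The function $w_+$ is integrable and of bounded variation, so $v\in W^{1,1}(0,\infty)$ and $(Kv)'=v(0)k+Kv'$. Since $v(0)=\int_T^\infty kw$,
\[
\int_T^\infty w\,(Gw_+)'=v(0)^2+\int_0^\infty vv'=\tfrac12v(0)^2 .
\]
Differentiating $G(w-w_+)$ under the integral sign on $(T,\infty)$ gives the second term of $\B_T$. Finally, \eqref{P} follows from $\frac{\mathrm d}{\mathrm dt}F_\lambda(t,\vp)=w\vp'-s\lambda e^{-2st}\vp^2$.
\end{proof}

\section{Asymptotic analysis of towers as $\lambda\to0^+$}\label{S3}

In Sections \ref{S3} and \ref{S4} the integer $m$ is fixed. We work along sequences, whose index is omitted, such that
\[
\lambda\to0^+,\qquad \xi_1\to\infty,\qquad \xi_{j+1}-\xi_j\to\infty .
\]
Constants do not depend on the index. We set $\delta_j=e^{-\xi_j}$ and
\[
Q_j=Q(\cdot-\xi_j),\qquad P_j=P_{\xi_j},\qquad W=\sum_{j=1}^mQ_j,\qquad D_L=\bigcup_{j=1}^m[\xi_j-L,\xi_j+L].
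\]
We also put $T_0=1$, $q_0=\delta_1^{2\nu}$ and, for $1\le j<m$,
\[
T_j=\tfrac12(\xi_j+\xi_{j+1}),\qquad q_j=(\delta_{j+1}/\delta_j)^\nu .
\]
Since $|Q'|\le\nu Q$, we have
\begin{equation}\label{W}
W(t')\le e^{\nu|t-t'|}W(t),\qquad W(T_j)^2\asymp q_j\to0 .
\end{equation}

\subsection{Pointwise estimates}

For $h$ defined on $(0,\infty)$ let $|h|_*=|h|_1+|h|_\infty$. For $\beta>0$ we have $|W^\beta\mathbf 1_{D_L^c}|_*\le Ce^{-\beta\nu L}$. Therefore
\begin{equation}\label{small}
\begin{gathered}
\text{if }|h|\le C(W^\beta+\lambda e^{-2st})\text{ and }h\to0\text{ uniformly on }D_L\text{ for every }L,\\
\text{then }|h|_*\to0 .
\end{gathered}
\end{equation}
Let $w_1,\dots,w_m$ be fixed functions on $\R$ with $|w_j|\le CQ^p$. We say that a sequence $w$ \emph{has profiles} $w_j$ if
\[
w=\sum_jw_j(\cdot-\xi_j)+hW\quad\text{with }|h|_*\to0 .
\]
We write $\mu^\pm(w_j)=\int_\R e^{\pm\nu t}w_j\de t$.

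\begin{lemma}\label{basic}
\begin{enumerate}[i)]
\item $|G(hW)|\le C|h|_*\,\Theta W$ and $G(W^{1/2})\le CW^{1/2}$.
\item If $w$ and $\tilde w$ have profiles $w_j$ and $\tilde w_j$, then
\begin{align*}
\B_{T_0}(w,\tilde w)&=q_0\big[\tfrac12\kappa^2\mu^-(w_1)\mu^-(\tilde w_1)+o(1)\big],\\
\B_{T_j}(w,\tilde w)&=q_j\big[-\nu\gamma_\infty\,\mu^-(w_{j+1})\mu^+(\tilde w_j)+o(1)\big],\qquad1\le j<m .
\end{align*}
\item Let $N>4s$ and $0\le j<m$. If $|z|\le CW^2$ and $z(\cdot+\xi_{j+1})\to\zeta$ pointwise, then
\[
\int_{T_j}^\infty e^{-2st}z\de t=\delta_{j+1}^{2s}\Big[\int_\R e^{-2st}\zeta\de t+o(1)\Big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{kernel} i) and \eqref{W}, $g(t,t')W(t')\le C\Theta(t)W(t)(1+d^{s-1})$. Likewise $g(t,t')W^{1/2}(t')\le CW^{1/2}(t)(1+d^{s-1})e^{-\nu d/2}$. This gives i).

For ii), write $w=HW$ and $\tilde w=\tilde HW$. Then $|H|_*\le C$ and $|H\mathbf 1_{D_L^c}|_*\le Ce^{-2sL}+o(1)$, and the same holds for $\tilde H$. For $t'<T_j<t$, Lemma \ref{kernel} ii) and \eqref{W} give
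\[
|\partial_tg(t,t')\,w(t)\tilde w(t')|\le Cq_j\,|H(t)|\,|\tilde H(t')|\,(1+d^{s-2}).
\]
On the part of this region where $d\le1$, the function $d^{s-2}$ is integrable and $H\to0$ uniformly. So this part contributes $o(q_j)$ to the double integral. The part where $d>1$ and $(t,t')\notin D_L\times D_L$ contributes at most $C(e^{-2sL}+o(1))q_j$. If $j=0$ nothing else remains, and the double integral is $o(q_0)$.

If $j\ge1$, we are left with the squares $|t-\xi_i|\le L$, $|t'-\xi_l|\le L$, where $l\le j<i$. Each contributes $O(e^{-\nu(\xi_i-\xi_l)})$, which is $o(q_j)$ unless $(i,l)=(j+1,j)$. By Lemma \ref{kernel} ii), that square contributes
\[
q_j\Big[-\nu\gamma_\infty\int_{-L}^Le^{-\nu t}w_{j+1}\int_{-L}^Le^{\nu t}\tilde w_j+o(1)\Big],
\]
and we let $L\to\infty$.

It remains to treat the first term of $\B_{T_j}$. For $t\ge T_j$ we have $|kw|\le Ce^{-\nu T_j}q_j^{1/2}|H|$, so this term is $o(q_j)$ if $j\ge1$. If $j=0$, splitting along $D_L$ as before gives $\int_1^\infty kw=\delta_1^\nu[\kappa\mu^-(w_1)+o(1)]$.

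For iii), note that $e^{-2st}Q^2\in L^1(\R)$ because $\nu>s$. On $(T_j,T_{j+1})$, with $T_m=\infty$, we have $W\le mQ_{j+1}$, so dominated convergence applies. By the same bound, each later interval $(T_i,T_{i+1})$ contributes $O(\delta_{i+1}^{2s})=o(\delta_{j+1}^{2s})$.
\end{proof}

A \emph{tower} is a sequence of solutions $\vp$ of \eqref{eq} such that $\vp-\sum_j\eps_jQ_j\to0$ in $L^{p+1}(0,\infty)$, for some fixed signs $\eps_j$. Any sequence of solutions in $\T_m(\eta)$ with $\lambda,\eta\to0^+$ is a tower, after passing to a subsequence.

\begin{prop}\label{point}
For a tower, $w=\partial_\vp F_\lambda(t,\vp)$ has profiles $\eps_jQ^p$, and
\begin{equation}\label{exp}
\vp=\Theta\Big(\sum_j\eps_jQ_j+o(W)\Big)\quad\text{uniformly on }(0,\infty).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: $\psi:=\vp-\sum_j\eps_jQ_j\to0$ uniformly.} Extend all functions by zero to $t<0$. We have
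\[
|\vp|\le C\gamma*|\vp|+C\gamma*(|\psi|^{p-1}|\vp|).
\]
Fix $q\in(p+1,\infty)$; the norm $|\vp|_q$ is finite for each term of the sequence. In the first convolution, split $\gamma$ into a part with small $L^1$ norm and a part in $L^1\cap L^\infty$. In the second, use $\gamma(t)\le C|t|^{2s/N-1}$, the Hardy--Littlewood--Sobolev inequality, and H\"older's inequality with $(p-1)\frac N{2s}=p+1$. We obtain
\[
|\vp|_q\le\tfrac12|\vp|_q+C|\vp|_{p+1}+C|\psi|_{p+1}^{p-1}|\vp|_q .
\]
Hence $\vp$ is bounded in each such $L^q$, and $\psi\to0$ in each of them by interpolation. It follows that $w-\sum_j\eps_jQ_j^p\to0$ in $L^q$ for all large finite $q$. Since $\gamma\in L^{q'}$ for large $q$, we get $\vp-\sum_j\eps_jP_j\to0$ uniformly. By Lemma \ref{kernel} iii), $P_j-Q_j\to0$ uniformly as well.

\emph{Step 2: $|\vp|\le CW$.} Write $w=V\vp$ with $V=|\vp|^{p-1}+\lambda e^{-2st}$. For $\beta\in\{\frac12,1\}$ let $n_\beta=\sup|\vp|/W^\beta$, which is finite because $e^{\nu t}\vp$ is bounded. On $D_L$ we have $|w|\le C_LW$. So Lemma \ref{basic} i) yields
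\[
n_{1/2}\le C_L+C|V\mathbf 1_{D_L^c}|_\infty\,n_{1/2},\qquad
n_1\le C_L+C|V\mathbf 1_{D_L^c}|_*\,n_1 .
\]
By Step 1, $|V\mathbf 1_{D_L^c}|_\infty\le Ce^{-2sL}+o(1)$. Choosing $L$ large gives $n_{1/2}\le C$. Then $V\le CW^{(p-1)/2}+\lambda e^{-2st}$, so $|V\mathbf 1_{D_L^c}|_*\le Ce^{-sL}+o(1)$. Choosing $L$ large again gives $n_1\le C$.

\emph{Step 3.} By Steps 1 and 2, the function $h=(w-\sum_j\eps_jQ_j^p)/W$ satisfies the assumptions of \eqref{small} with $\beta=p-1$. Thus $w$ has the stated profiles. Finally $\vp=\sum_j\eps_jP_j+G(hW)$, and \eqref{exp} follows from Lemmas \ref{kernel} iii) and \ref{basic} i).
\end{proof}

\subsection{Concentration speeds}

Put $\Lambda_0=\frac12\kappa^2\mu^2$ and $\Lambda_j=\nu\gamma_\infty\mu^2$ for $j\ge1$. For $N>4s$ let
\[
M=\int_\R e^{-2st}Q^2\de t=b^2\,\frac{\Gamma(\frac N2)\Gamma(\nu-s)}{2\,\Gamma(2\nu)} .
\]
Since $\hat k(\nu)=2^{-s}\Gamma(\nu)/\Gamma(\frac N2)$, we find $sM/\Lambda_0=A\Gamma(\nu)/\Gamma(\frac N2)$ and $sM/\Lambda_1=A/(\nu\Gamma(s))$. So, for $N>6s$, the numbers $\delta_j=d_j$ of \eqref{dj} are the unique solution of
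\begin{equation}\label{bal}
s\lambda M\delta_{j+1}^{2s}=\Lambda_jq_j,\qquad0\le j<m .
\end{equation}
They satisfy $d_1\to0$ and $d_{j+1}/d_j\to0$ as $\lambda\to0^+$.

\begin{prop}\label{rates}
If $N\le6s$, there is no tower with $m\ge2$. If $N>6s$, every tower satisfies $\eps_{j+1}=-\eps_j$ and $\delta_j\sim d_j$.
\end{prop}

\begin{proof}
By \eqref{W} and \eqref{exp}, $F_\lambda(T_j,\vp(T_j))=o(q_j)$. So \eqref{P}, Proposition \ref{point} and Lemma \ref{basic} ii) give
\begin{equation}\label{bal2}
s\lambda\int_{T_j}^\infty e^{-2st}\vp^2\de t=(-\eps_j\eps_{j+1}+o(1))\,\Lambda_jq_j,\qquad0\le j<m,
\end{equation}
with the convention $\eps_0=-\eps_1$.

Suppose that $N\le6s$, that is $\nu\le2s$, and that $m\ge2$. For $j=1$ the left-hand side of \eqref{bal2} is at most
\[
C\lambda\sum_{i\ge2}\int_\R e^{-\nu t}Q_i^2\de t\le C\lambda\delta_2^\nu=o(q_1),
\]
which is a contradiction.

If $N>6s$, the left-hand side equals $(1+o(1))s\lambda M\delta_{j+1}^{2s}$ by Lemma \ref{basic} iii). Hence the signs alternate, and \eqref{bal} holds up to factors $1+o(1)$. Induction on $j$ gives $\delta_j\sim d_j$.
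\end{proof}

\subsection{The nodal set}

\begin{prop}\label{nodes}
Let $N>6s$. Eventually along a tower, $u(0)$ has the sign $\eps_m$, and $u$ has exactly $m-1$ zeros as a function of $|x|\in[0,1)$. These zeros are simple and satisfy $r_j\sim\sqrt{\delta_j\delta_{j+1}}$.
\end{prop}

\begin{proof}
Remove from $(0,\infty)$ the intervals $(T_j-1,T_j+1)$, $1\le j<m$, and let $J_j$ be the remaining component that contains $\xi_j$. The quotients $Q_i/Q_j$ are monotone because $\log Q$ is concave. Evaluating them at $\xi_j$, $T_j-1$ and $T_{j-1}+1$, we find
\[
\sum_{i\ne j}Q_i\le(e^{-2\nu}+o(1))Q_j\quad\text{on }J_j .
\]
By \eqref{exp}, $\eps_j\vp\ge c\,\Theta Q_j$ on $J_j$ for some $c>0$. Taking $j=m$ and letting $t\to\infty$ gives $\eps_mu(0)>0$.

Now fix $1\le j<m$. Set $\rho=e^{-T_j}=\sqrt{\delta_j\delta_{j+1}}$ and $v(x)=\rho^\nu u(\rho x)/Q_j(T_j)$. By \eqref{W} and \eqref{exp}, $|v|\le C\max\{1,|x|^{-2\nu}\}$, and
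\[
v\to\eps_j(1-|x|^{-2\nu})\quad\text{locally uniformly in }\R^N\setminus\{0\}.
\]
Moreover $(-\Delta)^sv=\lambda\rho^{2s}v+Q_j(T_j)^{p-1}|v|^{p-1}v$ for $|x|<1/\rho$. Since $2\nu<N$, the interior estimate in (K2) applies uniformly, and the convergence holds in $C^1_{loc}(\R^N\setminus\{0\})$. The limit has nonzero radial derivative and vanishes at $|x|=1$. So $v$ has exactly one zero with $e^{-1}\le|x|\le e$. This zero is simple and tends to $1$.
\end{proof}

\section{Uniqueness and existence of towers}\label{S4}

Throughout this section $N>6s$. We set $V_0=p\sum_jQ_j^{p-1}$ and $Z_j=(Q_j^p)'$.

\subsection{The linearized equation}

\begin{lemma}\label{lin}
Suppose that $|z|\le W$, $a\in\R^m$, $|a|\le1$ and
\[
z=G\omega,\qquad\omega=V_0z+\sum_ja_jZ_j+hW,\qquad|h|_*\to0 .
\]
Then, along a subsequence, $a\to0$ and there are $c_j\in\R$ such that $z(\cdot+\xi_j)\to c_jQ'$ locally uniformly and $\omega$ has profiles $c_j(Q^p)'$. If all the $c_j$ vanish, then $\sup|z|/W\to0$.
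\end{lemma}

\begin{proof}
Since $\omega$ is bounded, $z$ is equicontinuous. Along a subsequence, $a_j\to\bar a_j$ and $z(\cdot+\xi_j)\to\zeta_j$ locally uniformly, with $|\zeta_j|\le Q$. By dominated convergence,
\[
\zeta_j=\gamma*\big(pQ^{p-1}\zeta_j+\bar a_j(Q^p)'\big).
\]
Multiply by $(Q^p)'=pQ^{p-1}Q'$, integrate, and use $\gamma*(Q^p)'=Q'$. This gives $\bar a_j\int Q'(Q^p)'=0$, so $\bar a_j=0$. Then $\zeta_j\in H^s(\R)$ corresponds to a bounded solution of the equation in (K3), and hence $\zeta_j=c_jQ'$. The statement on profiles follows from \eqref{small}, and the last statement from Lemma \ref{basic} i).
\end{proof}

\subsection{Uniqueness and nondegeneracy}

\begin{prop}\label{uniq}
Two towers with the same $\lambda$, $m$ and $\eps_m$ eventually coincide. The terms of a tower are eventually radially nondegenerate.
\end{prop}

\begin{proof}
By Proposition \ref{rates}, the two towers $\vp$ and $\tilde\vp$ have the same signs, and we may take $\delta_j=d_j$ for both. Suppose that $\vp\ne\tilde\vp$ along a subsequence. Let $n=\sup|\vp-\tilde\vp|/W$, $z=(\vp-\tilde\vp)/n$ and $\omega=(w-\tilde w)/n$. Then
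\[
z=G\omega,\qquad\omega=Vz,\qquad V=\int_0^1\partial^2_\vp F_\lambda\big(t,\tilde\vp+\sigma(\vp-\tilde\vp)\big)\de\sigma .
\]
Subtract the identities \eqref{P} for $\vp$ and $\tilde\vp$, and divide by $n$. The terms involving $F_\lambda$ leave $O\big((W(T_j)^{p-1}+\lambda)W(T_j)^2\big)=o(q_j)$. Hence
\begin{equation}\label{Plin}
s\lambda\int_{T_j}^\infty e^{-2st}(\vp+\tilde\vp)z\de t+o(q_j)=\B_{T_j}(w,\omega)+\B_{T_j}(\omega,\tilde w).
\end{equation}

Suppose instead that $\vp$ is degenerate along a subsequence, and put $\tilde\vp=\vp$. By (K1) and Lemma \ref{green} there is $z=G\omega$ with $\omega=Vz$ and $\sup|z|/W=1$. We claim that \eqref{Plin} holds in this case too. For any $\omega\in L^\infty\cap W^{1,1}(T,\infty)$, polarizing Lemma \ref{poho} and integrating by parts gives
\[
-w(T)\,G\omega(T)+\int_T^\infty(\omega\vp'-w'\,G\omega)\de t=\B_T(w,\omega)+\B_T(\omega,w).
\]
Both sides are continuous under uniform convergence of $\omega$. So the identity extends to $\omega=Vz$, which is continuous and vanishes at infinity. Since $w'=V\vp'-2s\lambda e^{-2st}\vp$ and $w(T_j)z(T_j)=o(q_j)$, the claim follows.

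In both cases $|V-V_0|_*\to0$ by \eqref{exp} and \eqref{small}. Thus Lemma \ref{lin} applies with $a=0$. Put $e_j=\eps_jc_j$, and note that
\[
\int_\R e^{-2st}\,2QQ'\de t=2sM,\qquad\mu^\pm\big((Q^p)'\big)=\mp\nu\mu .
\]
By Lemma \ref{basic} iii) and \eqref{bal}, the left-hand side of \eqref{Plin} is $\Lambda_jq_j[2se_{j+1}+o(1)]$. By Lemma \ref{basic} ii), the right-hand side is $\Lambda_0q_0[2\nu e_1+o(1)]$ for $j=0$, and $\Lambda_jq_j[\nu(e_{j+1}-e_j)+o(1)]$ for $j\ge1$. Therefore
\[
(\nu-s)e_1=0,\qquad(\nu-2s)e_{j+1}=\nu e_j .
\]
As $\nu>2s$, all the $c_j$ vanish. Then Lemma \ref{lin} contradicts $\sup|z|/W=1$.
\end{proof}

\subsection{Existence}

\begin{prop}\label{exist}
For all small $\lambda>0$ there is a solution $\vp_\lambda$ of \eqref{eq} such that, along every sequence $\lambda\to0^+$, the functions $\vp_\lambda$ form a tower with $\eps_j=(-1)^{m-j}$.
\end{prop}

\begin{proof}
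Let $\xi_j=-\log d_j+y_j$ with $y\in[-1,1]^m$. The limits below hold along arbitrary sequences of pairs $(\lambda,y)$ with $\lambda\to0^+$, so they are uniform in $y$. Let $Y$ be the Banach space of continuous functions $\psi$ on $[0,\infty)$ with $\|\psi\|:=\sup|\psi|/W<\infty$. Up to equivalence of norms, $Y$ does not depend on $\lambda$ or $y$.

\emph{Step 1: the linear problem.} We claim that, for small $\lambda$ and every $h$ with $|h|_*<\infty$, the system
\begin{equation}\label{linsys}
\psi-G\Big(V_0\psi+\sum_ja_jZ_j\Big)=G(hW),\qquad\int_0^\infty\psi Z_j\de t=0\quad(1\le j\le m)
\end{equation}
has a unique solution $(\psi,a)\in Y\times\R^m$, and that $\|\psi\|+|a|\le C_0|h|_*$.

If the estimate failed, there would be solutions with $\|\psi\|+|a|=1$ and $|h|_*\to0$. Apply Lemma \ref{lin}. The orthogonality conditions force $c_j=0$, so $\|\psi\|+|a|\to0$, which is absurd.

For solvability, fix $\lambda$ and $y$. By Lemma \ref{basic} i), the operator $\psi\mapsto G(V_0\psi)$ on $Y$ is the norm limit of $\psi\mapsto G(\mathbf 1_{(0,R)}V_0\psi)$ as $R\to\infty$. The latter operators are compact by the Arzel\`a--Ascoli theorem, since $e^{\nu t}g(t,t')$ converges as $t\to\infty$, uniformly for $t'\le R$. So the left-hand sides of \eqref{linsys} define an injective compact perturbation of the identity of $Y\times\R^m$, which is therefore invertible.

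\emph{Step 2: the finite-dimensional reduction.} Let $\Phi=\sum_j\eps_jP_j$ and
\[
h[\psi]=\frac1W\Big(\partial_\vp F_\lambda(t,\Phi+\psi)-\sum_j\eps_jQ_j^p-V_0\psi\Big).
\]
By \eqref{small} and Lemma \ref{kernel} iii), $\rho_\lambda:=\lambda+2C_0\sup_y|h[0]|_*\to0$. For the same reason,
\[
\sup_{\|\psi\|\le\rho_\lambda}|\partial^2_\vp F_\lambda(t,\Phi+\psi)-V_0|_*\to0 .
\]
So on the ball $\|\psi\|\le\rho_\lambda$ the map $\psi\mapsto h[\psi]$ has Lipschitz constant $o(1)$. The contraction principle gives a solution $(\psi,a)$ of \eqref{linsys} with $h=h[\psi]$. It depends continuously on $y$, and $\|\psi\|+|a|\to0$. The function $\vp=\Phi+\psi$ satisfies
\[
\vp=Gw,\qquad w=\partial_\vp F_\lambda(t,\vp)+\sum_ia_iZ_i,
\]
and $w$ has profiles $\eps_jQ^p$. It remains to choose $y$ so that $a=0$.

\emph{Step 3: the reduced problem.} In the variable $x$, each $Z_i$ corresponds to a smooth datum. So (K2) shows that $\vp,w\in W^{1,1}(T,\infty)$ for all $T>0$. For $0\le j<m$, Lemma \ref{poho} gives
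\[
R_j(y):=\B_{T_j}(w,w)+F_\lambda(T_j,\vp(T_j))-s\lambda\int_{T_j}^\infty e^{-2st}\vp^2\de t=\sum_ia_i\int_{T_j}^\infty Z_i\vp'\de t .
\]
Integrating by parts, we see that $\int_{T_j}^\infty Z_i\vp'$ tends to $\eps_i\int Q'(Q^p)'\ne0$ if $i>j$, and to $0$ if $i\le j$. The limit matrix is triangular and invertible. Hence, for small $\lambda$, $R_0=\dots=R_{m-1}=0$ implies $a=0$.

The functions $R_j$ are continuous in $y$. By Lemma \ref{basic} and \eqref{bal}, uniformly in $y$,
\[
\frac{R_0}{s\lambda M\delta_1^{2s}}\to e^{-2(\nu-s)y_1}-1,\qquad
\frac{R_j}{s\lambda M\delta_{j+1}^{2s}}\to e^{\nu y_j-(\nu-2s)y_{j+1}}-1\quad(1\le j<m).
\]
The limit map vanishes only at $y=0$, where its differential is invertible. So it has degree $\pm1$ on $(-1,1)^m$, and for small $\lambda$ the $R_j$ have a common zero. The corresponding $\vp$ solves \eqref{eq}, and $\vp-\sum_j\eps_jQ_j\to0$ in $L^{p+1}(0,\infty)$.
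\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

For $\rho\in[0,1]$ put $\bar u(\rho)=u(\sqrt\rho)$ and $h=f(\bar u)$. By (K2), $\bar u$ and $h$ are absolutely continuous on $[0,1]$. We use the fractional integrals
\[
I_+^\sigma v(\rho)=\frac1{\Gamma(\sigma)}\int_0^\rho(\rho-y)^{\sigma-1}v(y)\de y,\qquad
I_-^\sigma v(\rho)=\frac1{\Gamma(\sigma)}\int_\rho^1(y-\rho)^{\sigma-1}v(y)\de y .
\]
In the variable $\rho=|x|^2$, Lemma \ref{green} reads
\[
\bar u=I_-^sv,\qquad v(\rho)=\frac{4^{-s}}{\Gamma(s)}\int_0^1(1-y)^{s-1}y^{\frac N2-1}h(\rho y)\de y .
\]
The function $v$ is absolutely continuous, so $\bar u'=I_-^sv'-v(1)(1-\rho)^{s-1}/\Gamma(s)$. Let
\[
\chi=(I_+^sh)'=\frac{h(0)}{\Gamma(s)}\rho^{s-1}+I_+^sh',\qquad\text{so that}\quad h=I_+^{1-s}\chi .
\]
Since $\bar u(1)=0$, Fubini's theorem and an integration by parts give
\begin{equation}\label{Fu0}
F(u(0))=-\int_0^1h\bar u'\de\rho=v(1)\,I_+^sh(1)-\int_0^1v'\,I_+^sh\de\rho=\int_0^1v\chi\de\rho .
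\end{equation}

Now write $\rho=e^{-t}$ and $E(t)=\rho^{1-s/2}\chi(\rho)$ for $t>0$. Then $E\in L^1(0,\infty)$. Indeed, $\int_0^1\rho^{-s/2}|\chi|\de\rho$ is finite, because $\int_y^1\rho^{-s/2}(\rho-y)^{s-1}\de\rho\le2/s$ for every $y\in(0,1)$. For $t>0$ let
\[
a_{\alpha,\sigma}(t)=\frac{e^{-\alpha t}(1-e^{-t})^{\sigma-1}}{\Gamma(\sigma)},\qquad\text{with Laplace transform }\ \hat a_{\alpha,\sigma}(\zeta)=\frac{\Gamma(\alpha+\zeta)}{\Gamma(\alpha+\sigma+\zeta)} .
\]
The identity $h=I_+^{1-s}\chi$ and the definition of $v$ become
\[
\rho^{s/2}h(\rho)=\int_0^\infty a_{\frac s2,1-s}(t')E(t+t')\de t',\qquad
\rho^{s/2}v(\rho)=4^{-s}\int_0^\infty J(t')E(t+t')\de t',
\]
where $J=a_{\frac{N-s}2,s}*a_{\frac s2,1-s}$. The function $J$ is integrable, bounded and continuous on $[0,\infty)$, with $J(0)=1$. Thus \eqref{Fu0} takes the form
\[
F(u(0))=\frac{4^{-s}}2\int_0^\infty\!\!\int_0^\infty J(|t-t'|)\,E(t)E(t')\de t\de t' .
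\]
The Fourier multiplier of $J(|\cdot|)$ is $2\operatorname{Re}\hat J(i\tau)$. By Lemma \ref{arg}, the two factors of $\hat J(i\tau)$ have arguments of modulus less than $s\frac\pi2$ and $(1-s)\frac\pi2$. So $\operatorname{Re}\hat J(i\tau)>0$ for all $\tau\in\R$. The multiplier is then integrable, since $J(|\cdot|)$ is continuous, and Fourier inversion shows that $F(u(0))>0$ unless $E=0$. If $E=0$, then $h=0$ and $u=0$.

The statement on \eqref{BN} follows from (K1) and $F(0)=0$. \qed

\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
There is $\eta>0$ such that, for $0<\lambda<\eta$, the set $\T_m(\eta)$ contains at most one solution for each value of $\eps_m$. Otherwise we could let $\eta\to0$ and obtain two towers contradicting Proposition \ref{uniq}.

For small $\lambda$, the solution given by Proposition \ref{exist} and its opposite belong to $\T_m(\eta)$, so they are the only solutions in this set. The remaining assertions follow from Propositions \ref{point}, \ref{rates}, \ref{nodes} and \ref{uniq}, applied along arbitrary sequences $\lambda\to0^+$.
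\end{proof}

The next lemma links energy to towers. The energy limits in its proof are obtained as in \cite[Section 2.4]{Cora}.

\begin{lemma}\label{low}
Let $N>2s$. Consider a sequence of radial sign-changing solutions of \eqref{BN} with $\lambda\to0^+$ and $\limsup I(u)\le\frac{2s}NS_s^{N/2s}$. For every $\eta>0$, eventually $u\in\T_2(\eta)$.
\end{lemma}

\begin{proof}
The scalar product of $u^+$ and $u^-$ in $X^s_0(B)$ is nonpositive. So testing the equation with $u^\pm$ gives
\[
\Big(1-\frac\lambda{\lambda_{1,s}}\Big)S_s|u^\pm|_{2^*_s}^2\le\Big(1-\frac\lambda{\lambda_{1,s}}\Big)\|u^\pm\|_s^2\le|u^\pm|_{2^*_s}^{2^*_s} .
\]
Since $I(u)=\frac sN|u|_{2^*_s}^{2^*_s}$, both $|u^\pm|_{2^*_s}^{2^*_s}$ and $\|u^\pm\|_s^2$ tend to $S_s^{N/2s}$. By (K4), $u^\pm-U_{\delta_\pm}(\cdot-x_\pm)\to0$ in $L^{2^*_s}$.

As $u^\pm$ is even, $U_{\delta_\pm}(\cdot-x_\pm)-U_{\delta_\pm}(\cdot+x_\pm)\to0$ in $L^{2^*_s}$. This forces $|x_\pm|=o(\delta_\pm)$, so we may take $x_\pm=0$. Since $u^\pm=0$ outside $B$, we have $\delta_\pm\to0$. Since $u^+u^-=0$, we have $|\log(\delta_+/\delta_-)|\to\infty$.
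\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
If the theorem were false, letting $\eta\to0$ would produce a tower with at least two bubbles, either directly or through Lemma \ref{low}. This contradicts Proposition \ref{rates}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S7}

For $0<\lambda<\lambda_{1,s}$, least energy radial sign-changing solutions exist by \cite[Theorem 3.7]{CI1}. Let $u$ be any of them. For small $\lambda$ the function $u_{2,\lambda}$ of Theorem \ref{T3} is a competitor, so
\[
I(u)\le I(u_{2,\lambda})=\tfrac sN|u_{2,\lambda}|_{2^*_s}^{2^*_s}=\tfrac{2s}NS_s^{N/2s}+o(1).
\]
By Lemma \ref{low} and Theorem \ref{T3}, $u=\pm u_{2,\lambda}$ when $\lambda$ is small. This proves uniqueness, nondegeneracy, the description of the nodal set, assertion i), and $r_\lambda\sim\sqrt{d_1d_2}$.

From i) we get $u_\lambda^+\le(1+o(1))U_{d_2}$ and $u_\lambda^-\le(1+o(1))U_{d_1}$. Evaluating i) at $x=0$ and at $|x|=d_1^{3/4}d_2^{1/4}$ gives the values $(1+o(1))\,b\,d_2^{-\nu}$ and $-(1+o(1))\,b\,d_1^{-\nu}$, respectively. This proves ii).

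Finally, a minimum point $x$ satisfies $U_{d_1}(x)\ge(1-o(1))U_{d_1}(0)$, and iii) follows. \qed

\appendix
\section{Appendix: A technical result}

\begin{lemma}\label{arg}
Let $\sigma\in(0,1)$, $\alpha\ge\frac{1-\sigma}2$ and $\tau\in\R$. Then
\[
\Big|\arg\frac{\Gamma(\alpha+\sigma+i\tau)}{\Gamma(\alpha+i\tau)}\Big|<\frac{\sigma\pi}2 .
\]
\end{lemma}

\begin{proof}
We may assume $\tau>0$. By the series for $\Gamma'/\Gamma$, the argument equals
\[
\int_\alpha^{\alpha+\sigma}\sum_{j\ge0}\frac{\tau}{(y+j)^2+\tau^2}\de y .
\]
This is positive and decreasing in $\alpha$, so it suffices to take $\alpha=\frac{1-\sigma}2$. The interval of integration is then symmetric under $y\mapsto1-y$, and the integral equals $\frac12\int_\alpha^{1-\alpha}\Pi(y)\de y$, where
\[
\Pi(y)=\sum_{j\in\mathbb Z}\frac\tau{(y+j)^2+\tau^2}=\frac{\pi\sinh2\pi\tau}{\cosh2\pi\tau-\cos2\pi y} .
\]
On $(0,1)$ the function $\Pi$ has mean $\pi$ and is a strictly increasing function of $|y-\frac12|$. So its mean on $(\alpha,1-\alpha)$, an interval of length $\sigma$, is less than $\pi$.
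\end{proof}

\end{document}
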